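# Simply typed λ-definable functions have no finite basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the string functions definable in the simply typed λ-calculus admit no decomposition into prime functions. For every $k$, we construct a definable function that is not a composition of higher-order tree transducers of order at most $k$, however many are used. This remains true when tree-to-tree Hennie machines are also allowed. Hence no finite set of functions generates the class, even together with all MSO transductions, macro tree transducers and expregular functions. The counterexamples have order $O(k)$ and at most doubly exponential growth. The proof traces output positions back through a composition, and uses a cut argument to show that each stage can perform at most one round of choosing and copying.

## 1. Introduction

Nguyễn, Noûs and Pradic [NNP20] showed that a linear λ-calculus defines exactly the regular functions on strings and trees. They offered this as a tractable variant of an older question, which they left open: which functions are definable in the simply typed λ-calculus, without linearity? We prove that the customary kind of answer in transducer theory, a decomposition into prime functions, does not exist for this class.

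Section 1.1 states the result. Sections 1.2 and 1.3 compare it with earlier work on λ-calculi and on transducers, and Section 1.4 outlines the proof.

### 1.1. Looking for prime functions

**From Church encodings to transducers.** A tree function is *λ-definable* if it is computed, on Church encodings, by a simply typed term of type $\mathrm{Tree}_\Sigma[A]\to\mathrm{Tree}_\Gamma$ for some type $A$. Equivalently, it is computed by a *λ-transducer*, a bottom-up automaton whose memory is a λ-term of a fixed type. The order of that type is the *order* of the transducer.

These functions are closed under composition, and inverse images of regular languages under them are regular [HK96]. They include nearly all transducer models in the literature, and have been put forward as a reference notion of well-behaved transformation [Col25].

**Decomposition theorems.** Transducer classes are often understood by trading one complicated machine for a long composition of simple ones. The prototype is the Krohn–Rhodes theorem [KR65]. There are analogues for regular functions [BDK18], polyregular functions [Boj18] and first-order tree functions [BD20].

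The same works at higher order under the syntactic restriction known as *safety*. Safe transducers of any order are compositions of macro tree transducers [EV88], and the Caucal hierarchy gives a parallel description of safe recursion schemes [Cau02]. One may thus hope that a few more prime functions would account for the whole λ-calculus. Our main theorem rules this out.

**Theorem 1.1.** *For every $k\ge0$ there is a string function, computed by a λ-transducer of order at most $2k+12$, that is not a composition of tree functions each computed by a λ-transducer of order at most $k$ or by a tree-to-tree Hennie machine.*

There is no restriction on the length of the composition or on its intermediate alphabets.

**Corollary 1.2.** *Let $\mathcal F$ be a finite set of λ-definable tree functions. Some λ-definable string function is not a composition of members of $\mathcal F$, MSO transductions, macro tree transducers and expregular functions.*

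### 1.2. Consequences for typed λ-calculi

Joly [Jol01] characterized the λ-definable functions in terms of parallel β-reduction, but a description that does not mention the λ-calculus has been missing [Ngu19, NNP20]. Growth rates show that the order of a single transducer cannot be bounded. They say nothing about compositions, since macro tree transducers already compose to towers of every height.

The closest earlier results concern safety. Parys [Par20] found a tree generated by an unsafe scheme and by no safe one, and Uezato [Uez26] recently obtained such a separation for word languages. These results leave open whether everything unsafe can be confined to some fixed order. For functions, Theorem 1.1 says that it cannot. If $\mathcal C_k$ is the closure under composition of the transducers of order at most $k$, then $\mathcal C_k\subsetneq\mathcal C_{2k+12}$ for all $k$.

### 1.3. Consequences for transducers

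The *expregular functions* of Colcombet, Lhote and Ohlmann [CLO26] are the string-to-string MSO set interpretations. Their closure under composition is a natural candidate for a logical description of λ-definability. Corollary 1.2 refutes it.

Tree-to-tree Hennie machines are equivalent to affine λ-transducers with additive branching, of arbitrary order [DNP26]. So composing these linear devices does not recover the simply typed λ-calculus either.

### 1.4. Choosing, copying, and choosing again

Our counterexample works in rounds. A round takes words produced by the previous round, copies them according to a *pattern*, and inserts a freely chosen *atom* before every item of the result. The function lists all possible results. Using continuations, one term of fixed order performs any number of rounds.

A composition, by contrast, needs a new stage for each round:

1. If the choices of a round have already been made in an intermediate tree, then MSO can read the pattern of that round in this tree.
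2. Running a $q$-state automaton on the pattern requires a tower of height $k+3$ in states, across a cut that separates the copied words. One stage of order $k$ provides only height $k+2$. So the preceding tree cannot keep these words apart.
3. If it cannot keep them apart, then the choices of the previous round have already been made in it.

The tower bound is charged to a single stage, which is why adding stages does not help.

Several ingredients have precedents. Alternating copying with insertion comes from classical copying and bridge theorems [ES76, Eng82]. Committing to a choice through a continuation before copying it is the device of [KS15], also used in [Uez26]. The nested sets in the pattern are a standard source of non-elementary lower bounds [Sto74]. The *flags* of Section 4 are a variant of those of Parys [Par17], and eliminating one order at a time also underlies [AK16]. We need additional properties of flags, so we construct them from scratch in Appendix A.

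Section 3 defines the counterexample, Section 4 states the properties of flags, and Section 5 proves the lower bound.

## 2. Preliminaries

### 2.1. Notations

We write $[n]=\{1,\dots,n\}$, $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. Trees are finite and ranked. Strings are unary trees ending with a special leaf.

A *mark* on a tree is a set of nodes. We use freely that a set of marked trees is MSO-definable if and only if a finite tree automaton recognizes it. The *top* of a connected set of nodes is its highest node. All our machines compute total functions.

### 2.2. Hennie machines

A *tree-to-tree Hennie machine* [DNP26] walks on its input and can rewrite a finite memory cell at each node. A transition is determined by the state, the current letter and the current cell. It outputs a finite piece of tree, whose leaves may spawn processes. Each process continues at a neighbouring node, with a new state and its own copy of the memory. Along any chain of processes, each input node may be visited only a bounded number of times.

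We use three known facts.

- Inverse images of regular tree languages under Hennie machines are regular [DNP26, Corollary 8.1].
- Hennie machines compute all MSO tree transductions [DNP26].
- Every expregular function is obtained by adding end markers, running a Hennie machine, and reading the leaves of the result from left to right [CLO26].

### 2.3. λ-transducers

Simple types are built from $o$ and $\to$, with $\mathrm{ord}(o)=0$ and $\mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$. Output letters are constants of type $o\to\dots\to o$.

A *λ-transducer* consists of:

- a memory type $A$;
- a closed term $t_\sigma:A\to\dots\to A$ with $r$ arguments, for each input letter $\sigma$ of arity $r$;
- a closed term $\mathit{out}:A\to o$.

On input $t$, it replaces each $\sigma$ by $t_\sigma$, applies $\mathit{out}$, and normalizes. Its order is $\mathrm{ord}(A)$.

Such a function is λ-definable, by passing the $t_\sigma$ to the Church encoding of the input. Conversely, a term of type $\mathrm{Tree}_\Sigma[A]\to\mathrm{Tree}_\Gamma$ is simulated with memory type $\mathrm{Tree}_\Sigma[A]$, by rebuilding the encoding.

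The memory may be a tuple. A pair $(f_1,f_2)$ is represented by $\lambda\vec x\,\vec y\,s.\ s\,(f_1\vec x)\,(f_2\vec y)$ with $s:o\to o\to o$. Its components are recovered by supplying dummy arguments and a projection. The resulting order is the maximum of $2$ and the orders of the components. In particular, macro tree transducers, whose memory is a tuple of first-order functions, have order at most $2$.

## 3. A function that alternates choices and copies

Fix $K\ge 0$. We define the pattern and show that it is hard for automata (§3.1). We then describe a function $\Phi_K$ (§3.2) and program it (§3.3).

### 3.1. The pattern

A *list of height $0$* is a list of elements, and a *list of height $h+1$* is a list of lists of height $h$. For two lists of height $h$, define a word over their elements and the *control symbols* $\mathtt{[}$, $\mathtt{]}$, $\mathtt{|}$ by
$$S_0(y,y')=y_1\cdots y_n\ \mathtt{|}\ y'_1\cdots y'_{n'},\qquad S_{h+1}(y,y')=\prod_{z\in y}\ \mathtt{[}\ \prod_{z'\in y'}\mathtt{[}\,S_h(z,z')\,\mathtt{]}\ \mathtt{]}.$$

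We view $[n]^{K+1}$ as a list $y$ of height $K$, and call $S_K(y,y)$ the *pattern of width $n$*. Its positions are called *items*. Every element of $[n]^{K+1}$ occurs in it at least twice. For a colouring $\chi:[n]^{K+1}\to\{0,1,2\}$, let $S(\chi)$ be the pattern with each element replaced by its colour.

**Lemma 3.1.** *For every $q\ge8$ there is a deterministic word automaton $\mathcal A_q$ with $O(q^2)$ states and the following property. Let $\epsilon>0$, let $n$ be large enough in terms of $q$ and $\epsilon$, and let $I_1,I_2\subseteq[n]^{K+1}$ be disjoint sets of density at least $\epsilon$.*

*Then there are a set $\mathcal D$ of size at least $\exp_K(q/4)$ and subsets $J_s(\delta)\subseteq I_s$, for $s=1,2$ and $\delta\in\mathcal D$, such that the following holds. If $\chi$ is $1$ on $J_1(\delta)$, is $2$ on $J_2(\delta')$ and is $0$ elsewhere, then $\mathcal A_q$ accepts $S(\chi)$ if and only if $\delta=\delta'$.*

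*Proof.* Define relations on coloured lists. Let $R_0(y,y')$ hold if the number of 1s in $y$ is zero, or is at most $q$ and equals the number of 2s in $y'$. Let $R_{h+1}(y,y')$ hold if every $z\in y$ has some $z'\in y'$ with $R_h(z,z')$. The automaton $\mathcal A_q$ evaluates $R_K$ on $S_K(y,y')$, using two counters up to $q+1$ and bounded further memory.

Let $\mathcal D_0=[q]$, and let $\mathcal D_{h+1}$ consist of the subsets of $\mathcal D_h$ of size $\lfloor|\mathcal D_h|/2\rfloor$. Since $|\mathcal D_{h+1}|\ge2^{|\mathcal D_h|/2}$, we get $|\mathcal D_h|\ge4\exp_h(q/4)$. Put $\mathcal D=\mathcal D_K$.

A list of height $0$ *encodes* $\delta\in\mathcal D_0$ in colour $s$ if exactly $\delta$ of its elements have colour $s$. A list of height $h+1$ encodes $\delta\in\mathcal D_{h+1}$ if the elements of $\delta$ are encoded by distinct members, and $s$ does not occur in the other members. By induction on $h$:

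- $R_h(y,y')$ holds if $y$ contains no 1.
- It fails if $y$ encodes something in colour 1 and $y'$ contains no 2.
- If $y$ encodes $\delta$ in colour 1 and $y'$ encodes $\delta'$ in colour 2, it holds exactly when $\delta=\delta'$. Indeed, at positive height it expresses $\delta\subseteq\delta'$, and both sets have the same size.

In a set of density at least $\epsilon$, at least $\epsilon n/2$ first coordinates have a fibre of density at least $\epsilon/2$. Iterating, $I_s$ contains the leaves of a complete tree of branching at least $\epsilon n/2^{K+1}$. Once this exceeds $|\mathcal D_K|$, every $\delta$ can be encoded by a subset $J_s(\delta)$ of $I_s$. ∎

### 3.2. Blocks, gaps and atoms

We describe $\Phi_K$ on the inputs that matter for the lower bound.

A *shape* is a sequence $n_0,\dots,n_{D-1}$ of positive integers. It determines a tree of depth $D$, whose nodes we call *blocks*. A block of depth $d<D$ has children indexed by $[n_d]^{K+1}$, and has one *gap* for each item of the pattern of width $n_d$. A block of depth $D$ has a single gap.

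Each block has a *pool* of $L$ *atoms*. The root has a pool of its own. Any other block has a pool determined by its depth and by its index in its parent. Distinct pools are disjoint, so siblings never share an atom. Each atom $a$ has a *length* $\ell_a\ge1$.

An *assignment* $\alpha$ gives every gap an atom from the pool of its block. It determines a word $w_\alpha(v)$ for every block $v$. If $v$ has gaps $c_1,\dots,c_r$, then
$$w_\alpha(v)=\langle\ \ast^{\ell_{\alpha(c_1)}}\,x_1\ \cdots\ \ast^{\ell_{\alpha(c_r)}}\,x_r\ \rangle .$$
Here $x_i$ is the $i$-th item of the pattern if that is a control symbol, and is $w_\alpha(v')$ if the item is the index of the child $v'$. At depth $D$, the single $x_1$ is empty.

The word of the root is the *outcome* of $\alpha$. The input $t(\ell)$ lists the pools, writing each atom $a$ as a factor $\ast^{\ell_a}$ followed by a separator. The output $\Phi_K(t(\ell))$ is the concatenation of the outcomes of all assignments, each taken once, in an order independent of the lengths.

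### 3.3. Definability

**Proposition 3.2.** *There is a string function $\Phi_K$ with this behaviour, for all shapes, all $L$ and all lengths, that is computed by a λ-transducer of order $2K+6$.*

*Proof.* Words have type $W=o\to o$, and concatenation is written $\cdot$. Let $\mathrm{Gen}\,X=(X\to W)\to W$. It represents a sequence of alternatives $x_1,\dots,x_r$ as $\lambda f.\ f x_1\cdot\ldots\cdot f x_r$. We use
$$\eta\,x=\lambda f.\,f\,x,\qquad \mathbf 0=\lambda f.\,\varepsilon,\qquad g+g'=\lambda f.\,(g\,f)\cdot(g'f).$$
A binary operation $\varphi$ lifts to independent choices as
$$\widehat\varphi(g,g')=\lambda f.\ g\,(\lambda x.\ g'(\lambda y.\ f(\varphi\,x\,y))).$$
Let $G=\mathrm{Gen}\,W$, and let $\otimes$ be the lift of concatenation.

Lists of words of height $h$ have type $N_h=(N_{h-1}\to G)\to G$, where $N_{-1}=W$. Their constructors are
$$\mathit{nil}=\lambda F.\,\eta\,\varepsilon,\qquad \mathit{snoc}\ y\ z=\lambda F.\ y\,F\otimes F\,z.$$
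Take the equations for $S_h$, replace concatenation by $\otimes$, and replace each item $x$ by $p\otimes\eta\,x$, for a variable $p:G$. Applying a list computes the corresponding iterated product, so this gives terms $S^p_h:N_h\to N_h\to G$.

The transducer has the following registers:

- $\mathit{atom}:W$, initially $\varepsilon$;
- $\mathit{pool}:G$, initially $\mathbf 0$;
- $\mathit{list}_h:\mathrm{Gen}\,N_h$ for $0\le h\le K$, initially $\eta\,\mathit{nil}$;
- $\mathit{prev}:G\to G$, initially $\lambda p.\ \eta\langle\ \otimes\ p\ \otimes\ \eta\rangle$.

Input letters are instructions, executed from the leaf upwards.

| Letter | Effect |
|---|---|
| $\ast$ | $\mathit{atom}:=\mathit{atom}\cdot\ast$ |
| $\#$ | $\mathit{pool}:=\mathit{pool}+\eta\,\mathit{atom}$; reset $\mathit{atom}$ |
| $\S_0$ | $\mathit{list}_0:=\widehat{\mathit{snoc}}(\mathit{list}_0,\ \mathit{prev}\ \mathit{pool})$; reset $\mathit{pool}$ |
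| $\S_h$, $1\le h\le K$ | $\mathit{list}_h:=\widehat{\mathit{snoc}}(\mathit{list}_h,\mathit{list}_{h-1})$; reset $\mathit{list}_{h-1}$ |
| $\diamond$ | $\mathit{prev}:=\lambda p\,f.\ \mathit{list}_K\big(\lambda y.\ (\eta\langle\ \otimes\ S^p_K\,y\,y\ \otimes\ \eta\rangle)\,f\big)$; reset $\mathit{list}_K$ |

The output is the word $\mathit{prev}\ \mathit{pool}\ (\lambda x.x)$.

In order of execution, $t(\ell)$ contains, for $d=D,\dots,1$, the nested list of the pools of depth $d$ followed by $\diamond$. It ends with the pool of the root. By induction, just before the pools of depth $d$ are read, $\mathit{prev}\ p$ enumerates the words of a block of depth $d$ with pool $p$. It gives one word for each assignment of the gaps of that block and its descendants.

Finally, $G$ has order $3$, $N_h$ has order $2h+4$, and $\mathrm{Gen}\,N_K$ has order $2K+6$. ∎

**Remark 3.3.** A round built from $r$ input letters multiplies the number of gaps, and the number of their occurrences in an outcome, by $O(r^2)$. On an input of length $N$ both numbers are therefore $2^{O(N)}$. So $\Phi_K$ has growth at most $2^{2^{O(N)}}$, whatever $K$ is.

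## 4. Tracing output positions back

A *stage* is a λ-transducer or a Hennie machine. For a set $Y$ of output nodes, we need a set $Z(Y)$ of input nodes that accounts for the size of $Y$. We call these the *flags* of $Y$. Ordinary origins will not do, since a λ-transducer may emit all its letters from one node and visit all other nodes needlessly.

### 4.1. A single stage

**Proposition 4.1.** *For every stage $g$ there are maps $Z=Z^g$, from sets of nodes of $g(t)$ to sets of nodes of $t$, and a class of* $g$-relations *between tuples $\vec X$ of marks on $t$ and tuples $\vec Y$ of marks on $g(t)$, with the following properties. All bounds and formulas are independent of $t$.*

- **(Z1)** *$Z$ is monotone. There is a constant $c$ such that every $z\in Z(Y)$ lies in $Z(Y')$ for some $Y'\subseteq Y$ with $|Y'|\le c$.*
- **(Z2)** *Each of $|Y|$ and $|Z(Y)|$ is bounded by a function of the other.*
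- **(R1)** *The $g$-relations are closed under conjunction and under existential quantification of marks on $g(t)$. They include the MSO properties of $(t,\vec X)$ and those of $(g(t),\vec Y)$. They include the* upper test *$Z(Y)\subseteq X$ and, for each $b$, the* lower test *"$|X|\le b$ and $X\subseteq Z(Y)$".*
- **(R2)** *The* domain *$\{(t,\vec X)\mid\exists\vec Y\,R(\vec X,\vec Y)\}$ of a $g$-relation $R$ is MSO-definable.*
- **(R3)** *Every $g$-relation contains a functional $g$-relation with the same domain.*
- **(Q)** *Let $g$ be a λ-transducer of order at most $k$, and let $\mathcal B$ be a nondeterministic tree automaton with $\nu\ge2$ states that reads $g(t)$ with three marks. The property of $(t,X_0,X_1,X_2)$ saying "$\mathcal B$ accepts some $(Y_0,Y_1,Y_2)$ with $Z(Y_s)\subseteq X_s$ for all $s$" is recognized by a deterministic bottom-up automaton with $\exp_{k+1}(\nu^{O(1)})$ states. The constant depends only on $g$.*
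- **(H)** *If $g$ is a Hennie machine, there is one $g$-relation such that, for every node $y$ of $g(t)$, some choice of $\vec X$ makes $\{y\}$ its only solution.*

The proof is independent of the rest of the paper and is given in Appendix A.

### 4.2. Several stages

Let $f_1,\dots,f_m$ be composable stages, and write $T_j=f_j(T_{j-1})$. For a set $P$ of nodes of $T_m$, put
$$Z_m(P)=P,\qquad Z_{j-1}(P)=Z^{f_j}(Z_j(P)).$$

A *level-$j$ relation* relates marks on $T_j$ to marks on $T_m$. At level $m$ it is an MSO formula. At level $j-1$ it has the form $\exists\vec X'.\ R(\vec X,\vec X')\wedge R'(\vec X',\vec Y)$, where $R$ is an $f_j$-relation and $R'$ is a level-$j$ relation.

**Lemma 4.2.** *The map $Z_j$ and the level-$j$ relations satisfy (Z1), (Z2) and (R1)–(R3). Every MSO property of $T_j$ is an MSO property of $T_0$.*

*Proof.* We use downward induction on $j$. At level $m$, (R3) is obtained by taking the lexicographically least solution, and the rest is clear.

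Properties (Z1) and (Z2) are preserved by composition. Two composite relations are conjoined by juxtaposing their intermediate marks.

By monotonicity, $Z_{j-1}(Y)\subseteq X$ holds if and only if some $X'$ satisfies $Z_j(Y)\subseteq X'$ and $Z^{f_j}(X')\subseteq X$. By (Z1), for $|X|\le b$, we have $X\subseteq Z_{j-1}(Y)$ if and only if some $X'$ of size at most $cb$ satisfies $X\subseteq Z^{f_j}(X')$ and $X'\subseteq Z_j(Y)$.

For (R2) and (R3), first add to $R$ the MSO condition that $\vec X'$ is in the domain of $R'$. The composite then has the same domain as $R$. It becomes functional when (R3) is applied to both factors.

The last claim follows from (R1) and (R2) for $f_j,\dots,f_1$. ∎

## 5. The lower bound

Let $K=k+3$. Suppose, for a contradiction, that $\Phi_K=f_m\circ\dots\circ f_1$, where each $f_j$ is a λ-transducer of order at most $k$ or a Hennie machine. By inserting identities, we may assume that every Hennie machine is immediately preceded by a λ-transducer. We use shapes of depth $D=m+2$. All constants may depend on $k$ and on the stages.

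We first locate the atoms in every intermediate tree (§5.1) and choose a generic assignment (§5.2). Sections 5.3 and 5.4 then give the step from one round to the previous one.

On input $T_0=t(\ell)$, a *run* is the set of positions of a maximal factor of stars in $T_m$. Each run fills a gap with an atom. We write $O_\alpha$ for the union of the runs in the outcome of $\alpha$.

Blocks are nested to bounded depth, so MSO can match their brackets. It therefore defines outcomes, occurrences of blocks, and their items and runs, by formulas independent of the shape. By counting items, it defines the occurrences of a given block $v$ of depth $d$ by a formula that depends only on $v$ and $n_0,\dots,n_{d-1}$.

### 5.1. Private nodes

Let $P_a$ be the union of all runs with atom $a$, and $P_{\neg a}$ the union of all other runs. For $j\ge1$ put
$$\mathrm{Priv}_j(a)=Z_j(P_a)\setminus Z_j(P_{\neg a}).$$
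For $j=0$, intersect this set with the factor of the input that spells $a$. By monotonicity, the sets $\mathrm{Priv}_j(a)$ at a given level are pairwise disjoint.

**Lemma 5.1.** *For every shape and every $L$, there are lengths $\ell$ with the following property. For every level $j$, atom $a$ and union of runs $P$, the set $Z_j(P)$ meets $\mathrm{Priv}_j(a)$ if and only if $P$ contains a run with atom $a$.*

*Proof.* "Only if" follows from monotonicity. For the converse, it suffices that $Z_j(p)$ meets $\mathrm{Priv}_j(a)$ for each single run $p$ with atom $a$.

As the lengths vary, the number of runs and their sequence of atoms stay the same. So $p$, $P_a$ and $P_{\neg a}$ are MSO-definable in $T_m$. By lower tests and (R2), their images under $Z_j$ are MSO-definable in $T_j$. By Lemma 4.2, the desired property of $p$ and $j$ is thus a regular property of the input.

There are finitely many such properties. Choose $\omega\ge 1$ such that $\ast^\omega$ is idempotent in all their syntactic monoids. Then they do not distinguish between inputs whose lengths are all positive multiples of $\omega$.

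Now give length $\omega$ to every atom other than $a$, and let $\ell_a$ tend to infinity through multiples of $\omega$. By (Z2), $|Z_j(p)|$ tends to infinity while $|Z_j(P_{\neg a})|$ stays bounded. The part of the input outside the factor of $a$ also stays bounded. Hence the property eventually holds, and so it holds when all lengths equal $\omega$. ∎

From now on the lengths are chosen in this way. One consequence is that a single upper test, at any level, can forbid any set of atoms in a union of runs.

For an atom $a$ used by an assignment $\alpha$, define the nonempty set
$$\mathrm{Pts}_j(\alpha,a)=\mathrm{Priv}_j(a)\cap Z_j(O_\alpha).$$
Let $\mathrm{Hull}_j(\alpha,a)$ be the least connected subset of $T_j$ containing it, and let $\mathrm{top}_j(\alpha,a)$ be its top.

### 5.2. A generic assignment

**Lemma 5.2.** *For every shape and all large enough $L$, there is an injective assignment $\alpha$ with the following property. Let $j$ be a level and $c$ a gap, and let $\gamma$ be an assignment that uses only atoms of $\alpha$ other than $\alpha(c)$. Then $\mathrm{top}_j(\gamma,a')\notin\mathrm{Hull}_j(\alpha,\alpha(c))$ for every atom $a'$ used by $\gamma$.*

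*Proof.* Fix $j$, $c$, and a choice $\beta$ of atoms for the other gaps. Write $\beta_a$ for its completion with $a$ at $c$. Say that an atom $a$ not used by $\beta$ *crosses* an edge $e$ of $T_j$ if $\mathrm{Pts}_j(\beta_a,a)$ has nodes on both sides of $e$.

We claim that at most $B$ atoms cross any given edge, where $B$ depends only on the shape. Consider the following property of nodes $z,z'$ and marks $(X_{c'})_{c'\ne c}$ on $T_j$:

> There is an outcome $O$ with $z,z'\in Z_j(O)$ such that, for each $c'\ne c$, the runs of $O$ that fill $c'$ have their level-$j$ flags in $X_{c'}$.

Within an outcome, the gap of a run is determined by its rank. So Lemma 4.2 defines this property by an MSO formula that depends only on the shape. Let $B$ be the number of states of a deterministic bottom-up automaton for it.

Choose $X_{c'}$ to forbid every atom except $\beta(c')$. The eligible outcomes are then exactly those of the $\beta_a$. For each atom $a$ crossing $e$, pick $z_a$ below $e$ and $z'_a$ on the other side, both in $\mathrm{Pts}_j(\beta_a,a)$.

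The property holds for $(z_a,z'_a)$. It fails for $(z_a,z'_{a'})$ when $a\ne a'$, because no eligible outcome uses both atoms. The automaton must therefore reach pairwise distinct states at $e$, which proves the claim.

A node of $\mathrm{Hull}_j(\beta_a,a)$ either belongs to $\mathrm{Priv}_j(a)$ or is incident to an edge that $a$ crosses. So a given node lies in this hull for only $O(B)$ atoms $a$ not used by $\beta$. If there are $N$ gaps, there are at most $N^{N+1}$ nodes $\mathrm{top}_j(\gamma,a')$ with $\gamma$ using only atoms of $\beta$.

Choose $\alpha$ uniformly at random. For each pair $(j,c)$, the required property fails with probability $O(1/L)$, and so does injectivity. The constants and the number of pairs depend only on the shape. ∎

From now on, $L$ and $\alpha$ are as in this lemma.

### 5.3. Pierced blocks are pinned

The following two notions express that the choices at the gaps of a block have already been made in $T_j$.

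**Definition 5.3.** A block $v$ is *$b$-pierced at level $j$* if some set of at most $b$ nodes meets $\mathrm{Hull}_j(\alpha,\alpha(c))$ for every gap $c$ of $v$.

A level-$j$ relation $\mathrm{Pin}(\vec X;O)$ *pins* $v$ if, for some value of $\vec X$, the set $O_\alpha$ is a solution and every solution is of the form $O_\gamma$ with $\gamma$ injective on the gaps of $v$.

**Lemma 5.4.** *Let $v$ have depth $d$ and be $b$-pierced at level $j\ge1$. Then a level-$j$ relation pins $v$. If $f_j$ is a Hennie machine, then a level-$(j-1)$ relation also pins $v$. These relations depend only on $j$, $b$, $v$ and $n_0,\dots,n_{d-1}$.*

*Proof.* Replace each piercing node by the deepest top among the hulls of gaps of $v$ that contain it, discarding the node if there is none. This top lies in all those hulls. So we may assume that the piercing nodes are $u_r=\mathrm{top}_j(\alpha,a_r)$, for at most $b$ atoms $a_r$.

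Consider three conditions on an assignment $\gamma$:

1. $\gamma$ uses only atoms used by $\alpha$.
2. The atoms that $\alpha$ gives to gaps of $v$ are used by $\gamma$ only at gaps of $v$.
3. For each $r$, $\gamma$ uses $a_r$ and $\mathrm{top}_j(\gamma,a_r)=u_r$.

The injective assignment $\alpha$ satisfies them. Suppose that $\gamma$ does too, and let $c$ be a gap of $v$. Some $u_r$ lies in $\mathrm{Hull}_j(\alpha,\alpha(c))$. By conditions 1 and 3 and Lemma 5.2, $\gamma$ must use $\alpha(c)$. By condition 2 and counting, $\gamma$ is injective on the gaps of $v$.

It remains to express the conditions. Conditions 1 and 2 forbid certain atoms in unions of runs that are MSO-definable from $O_\gamma$. Each is one upper test, at level $j$ or $j-1$ as we please.

For condition 3, choose $z_r,z'_r\in\mathrm{Pts}_j(\alpha,a_r)$ whose least common ancestor is $u_r$. Let $X_r$ consist of all nodes of $T_j$ except those of $\mathrm{Priv}_j(a_r)$ outside the subtree of $u_r$. The tests
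$$z_r,z'_r\in Z_j(O_\gamma)\subseteq X_r$$
hold for $\alpha$ and imply condition 3. This gives the level-$j$ relation.

If $f_j$ is a Hennie machine, we supply the parameters $z_r,z'_r,X_r$ from marks on $T_{j-1}$. The two nodes are provided by (H). For $X_r$, guess marks $Y,Y'$ on $T_j$ subject to two upper tests for $f_j$:

- $Z^{f_j}(Y)$ avoids $\mathrm{Priv}_{j-1}(a)$ for all $a\ne a_r$;
- $Z^{f_j}(Y')$ avoids $\mathrm{Priv}_{j-1}(a_r)$.

Also require $(Y,Y')$ to be in the domain of the level-$j$ relation "$P$ and $P'$ split the runs of the output into two classes, $Z_j(P)\subseteq Y$, and $Z_j(P')\subseteq Y'$".

By Lemma 5.1 at level $j-1$, the only possible solution is $(P,P')=(P_{a_r},P_{\neg a_r})$. Suitable marks exist, namely $Y=Z_j(P_{a_r})$ and $Y'=Z_j(P_{\neg a_r})$. Hence $\mathrm{Priv}_j(a_r)=Z_j(P)\setminus Z_j(P')$ is MSO-definable from any suitable $Y,Y'$, using lower tests. So $X_r$ is MSO-definable from $Y,Y',z_r,z'_r$. ∎

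### 5.4. Pinned blocks have a pierced child

This is the only step that uses the bound on the order.

**Lemma 5.5.** *Let $f_j$ be a λ-transducer, and let $v$ be a block of depth $d<D$ pinned by a level-$j$ relation $\mathrm{Pin}$. If $n_d$ exceeds a threshold depending only on $\mathrm{Pin}$, $v$ and $n_0,\dots,n_{d-1}$, then some child of $v$ is $n_d^{K+1}$-pierced at level $j-1$.*

*Proof.* Let $N=n_d^{K+1}$, and suppose that no child is $N$-pierced at level $j-1$. Call a formula or a constant *fixed* if it depends only on $\mathrm{Pin}$, $v$ and $n_0,\dots,n_{d-1}$.

**Step 1: disjoint hulls.** We choose a gap $c_i$ in each child $i$ so that the hulls $H_i=\mathrm{Hull}_{j-1}(\alpha,a_i)$, where $a_i=\alpha(c_i)$, are pairwise disjoint.

Proceed greedily. Among the gaps of the children not yet served, consider those whose hull avoids all previously chosen tops, and pick one with the deepest top. There is always a candidate, since no child is $N$-pierced. Two intersecting hulls both contain the deeper of their tops, so the chosen hulls are disjoint.

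**Step 2: a cut.** Let $\Delta\ge1$ bound the arities in $T_{j-1}$, and put $\epsilon=1/(4\Delta)$. Take a lowest node $x$ whose subtree contains at least $\epsilon N$ of the chosen tops. This subtree contains fewer than $N/4+1$ of them.

A hull whose top is in the subtree lies inside it. At most one other hull meets the subtree, because such a hull contains $x$. So for $N\ge4$ the two sets
$$I_1=\{i\mid H_i\text{ is inside the subtree of }x\},\qquad I_2=\{i\mid H_i\text{ is disjoint from it}\}$$
both have density at least $\epsilon$.

**Step 3: selecting an occurrence of $v$.** Define a fixed level-$j$ relation between marks $\vec X,Y_0,Y_1,Y_2$ on $T_j$ and marks $O,E,P_0,P_1,P_2$ on $T_m$ by the following conditions.

- $O$ is the union of the runs of an outcome, and $\mathrm{Pin}(\vec X;O)$ holds.
- $E$ is an occurrence of $v$ in that outcome.
- For each item of $E$ that is an occurrence of a child, one run of this occurrence that fills a gap of the child is picked and given a colour. The set $P_s$ is the union of the picked runs of colour $s$.
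- $Z_j(P_s)\subseteq Y_s$ for $s=0,1,2$.

By (R3), let $\mathrm{Sel}$ be a functional subrelation with the same domain. When it is defined, the selected $E$ has a *colour word*: its sequence of items, with each child occurrence replaced by the colour of its picked run. Each item is preceded by a run that fills a gap of $v$. Call these the *own runs* of $E$.

**Step 4: reading the colour word in $T_j$.** A set $H$ of nodes of $T_j$ is a *set of homes* if the relation $z\in Z_j(p)$ is a bijection between $H$ and the own runs of the selected $E$.

Each statement below is the domain of $\mathrm{Sel}$ conjoined with MSO conditions and tests. It is therefore a fixed MSO formula on $T_j$.

- $z\in Z_j(p)$ for some own run $p$; or for two distinct ones; or for the first; or for the last.
- $z,z'\in Z_j(p)$ for some own run $p$.
- $Z_j(p)\cap H=\varnothing$ for some own run $p$.
- $z\in Z_j(p)$ and $z'\in Z_j(p')$ for some consecutive own runs $p,p'$.
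- $z\in Z_j(p)$ for an own run $p$ whose item is a given letter of the colour word.

Since $\mathrm{Sel}$ is functional, all these statements refer to the same $E$. Thus fixed formulas say that $H$ is a set of homes, and then define the colour word on $H$.

Let $\Theta_q(Y_0,Y_1,Y_2)$ say that, for some $\vec X$, the relation $\mathrm{Sel}$ is defined, a set of homes exists, and $\mathcal A_q$ accepts the colour word. To check acceptance, guess a partition of the homes according to the states of $\mathcal A_q$. Its correctness is a conjunction of $O(q^2)$ instances of fixed formulas, each mentioning at most two classes. So $\Theta_q$ has a nondeterministic tree automaton with $2^{O(q^2)}$ states.

Let $\Psi_q(X_0,X_1,X_2)$ be the property of $T_{j-1}$ that some $(Y_0,Y_1,Y_2)$ satisfies $\Theta_q$ and $Z^{f_j}(Y_s)\subseteq X_s$ for all $s$. By (Q), it has a deterministic bottom-up automaton with at most $\exp_{k+2}(Cq^2)$ states, for a fixed constant $C$.

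**Step 5: colouring the children.** For a colouring $\chi$ of the children, let $X^\chi_s$ consist of the nodes of $T_{j-1}$ that belong to no set $\mathrm{Priv}_{j-1}(a)$, together with
$$\bigcup_{\chi(i)=s}\mathrm{Pts}_{j-1}(\alpha,a_i).$$
We claim that $\Psi_q(X^\chi_0,X^\chi_1,X^\chi_2)$ holds if and only if $\mathcal A_q$ accepts $S(\chi)$.

First suppose that $\mathrm{Sel}$ is defined on some $(\vec X,\vec Y)$ with $Z^{f_j}(Y_s)\subseteq X^\chi_s$ for all $s$. Let $p$ be the run picked in an occurrence of child $i$, and let $s$ be its colour. Then $Z_{j-1}(p)\subseteq X^\chi_s$. By Lemma 5.1, the atom of $p$ is $a_{i'}$ for some $i'$ with $\chi(i')=s$. Siblings have disjoint pools, so $i'=i$. Hence the colour word is $S(\chi)$. This proves "only if".

For the converse, give $\vec X$ the value that pins $v$. In an occurrence of $v$ in the outcome of $\alpha$, pick the run filling $c_i$ in every occurrence of child $i$, and colour it $\chi(i)$. Put $Y_s=Z_j(P_s)$.

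The set $Z^{f_j}(Y_s)=Z_{j-1}(P_s)$ is contained in $Z_{j-1}(O_\alpha)$. It meets $\mathrm{Priv}_{j-1}(a)$ only when $a=a_i$ with $\chi(i)=s$. So it is contained in $X^\chi_s$.

The relation of Step 3 has a solution, so $\mathrm{Sel}$ is defined. It may select another outcome, but by pinning, the own runs of the selected $E$ have distinct atoms. Choose for each own run $p$ a node of $Z_j(p)$ that is private to its atom. By Lemma 5.1 these nodes form a set of homes. The colour word is $S(\chi)$, as shown above. This proves the claim.

**Step 6: counting states.** Choose $q$ with $\exp_{k+3}(q/4)>\exp_{k+2}(Cq^2)$. Then choose the threshold for $n_d$ so that $N\ge4$ and Lemma 3.1 applies to $q$ and $\epsilon$. Both choices are fixed.

For $\delta,\delta'\in\mathcal D$, take the colouring $\chi$ given by $J_1(\delta)$ and $J_2(\delta')$. The marks $X^\chi_s$ depend only on $\delta$ inside the subtree of $x$, and only on $\delta'$ outside it. By Step 5, $\Psi_q$ holds exactly when $\delta=\delta'$.

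The automaton for $\Psi_q$ must therefore reach a different state at $x$ for each $\delta$. It needs at least $\exp_{k+3}(q/4)$ states, a contradiction. ∎

### 5.5. Proof of the main result

*Proof of Theorem 1.1.* By Proposition 3.2, $\Phi_{k+3}$ is computed at order $2k+12$. It remains to contradict the decomposition assumed in this section.

Take $n_0=1$. The root then has one child, which occurs on both sides of the symbol $\mathtt{|}$ in each outcome. At level $m$, the hull of each of its gaps contains that position in the outcome of $\alpha$. So this child is $1$-pierced at level $m$.

Suppose that a block of depth $d$ is $n_{d-1}^{K+1}$-pierced at level $j\ge1$, and that $n_d$ is large enough.

- If $f_j$ is a λ-transducer, the block is pinned at level $j$ by Lemma 5.4. By Lemma 5.5, one of its children is $n_d^{K+1}$-pierced at level $j-1$.
- If $f_j$ is a Hennie machine, the block is pinned at level $j-1$. Since $f_{j-1}$ is a λ-transducer, one of its children is $n_d^{K+1}$-pierced at level $j-2$.

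The threshold for $n_d$ depends only on the level, the block and $n_0,\dots,n_{d-1}$. There are finitely many levels and finitely many blocks of depth $d$. So we can choose $n_1,\dots,n_{D-1}$ successively, each above all the relevant thresholds and with $n_d>n_{d-1}^{K+1}$. We then choose $L$, the lengths and $\alpha$ by Lemmas 5.1 and 5.2.

After at most $m$ steps we obtain a block of depth $d\le m+1<D$ that is $n_{d-1}^{K+1}$-pierced at level $0$. It has at least $n_d$ gaps, to which $\alpha$ gives distinct atoms. Their hulls lie in disjoint factors of the input, so piercing them takes at least $n_d$ nodes. This is a contradiction. ∎

*Proof of Corollary 1.2.* Take $k\ge2$ bounding the orders of the members of $\mathcal F$. Macro tree transducers have order at most $2$, and adding end markers or reading leaves has order at most $1$. The facts recalled in §2.2 cover MSO transductions and expregular functions. Apply Theorem 1.1. ∎

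## 6. Conclusion & further work

The functions definable in the simply typed λ-calculus cannot be generated from functions of bounded order, even with the help of Hennie machines. A description by prime functions would need primes of unbounded order. Our result does not exclude descriptions of other kinds, for instance by a logic.

**The size of the gap.** We did not optimize the bound $2k+12$, and we do not know whether $\mathcal C_k\subsetneq\mathcal C_{k+1}$ for all $k$. The factor 2 comes from our encoding of nested lists.

**Slower growth.** Our counterexamples have a doubly exponential growth bound. The proof gives no example of singly exponential growth.

**Infinite trees.** It is natural to ask whether the trees generated by unsafe recursion schemes also escape every Caucal-style hierarchy built from operations of bounded order. Lemma 5.1 relies on atoms being supplied by the input. A scheme would have to create them, so this case needs a further idea.

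## References

- [AK16] K. Asada, N. Kobayashi. On word and frontier languages of unsafe higher-order grammars. ICALP 2016.
- [BD20] M. Bojańczyk, A. Doumane. First-order tree-to-tree functions. LICS 2020.
- [BDK18] M. Bojańczyk, L. Daviaud, S. N. Krishna. Regular and first-order list functions. LICS 2018.
- [Boj18] M. Bojańczyk. Polyregular functions. arXiv:1810.08760.
- [Cau02] D. Caucal. On infinite terms having a decidable monadic theory. MFCS 2002.
- [CLO26] T. Colcombet, N. Lhote, P. Ohlmann. Expregular functions. ICALP 2026; arXiv:2602.21019.
- [Col25] T. Colcombet. Lambdas, transducers and MSO. MFCS 2025.
- [CS12] A. Carayol, O. Serre. Collapsible pushdown automata and labeled recursion schemes: equivalence, safety and effective selection. LICS 2012.
- [DNP26] L. Dartois, L. T. D. Nguyễn, C. Peyrat. Tree transducers of linear size-to-height increase (and the additive conjunction of linear logic). arXiv:2605.03928.
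- [Eng82] J. Engelfriet. Three hierarchies of transducers. Mathematical Systems Theory 15, 1982.
- [ES76] J. Engelfriet, S. Skyum. Copying theorems. Information Processing Letters 4, 1976.
- [EV88] J. Engelfriet, H. Vogler. High level tree transducers and iterated pushdown tree transducers. Acta Informatica 26, 1988.
- [HK96] G. Hillebrand, P. Kanellakis. On the expressive power of simply typed and let-polymorphic lambda calculi. LICS 1996.
- [Jol01] T. Joly. Constant time parallel computations in λ-calculus. Theoretical Computer Science 266, 2001.
- [KR65] K. Krohn, J. Rhodes. Algebraic theory of machines I. Transactions of the AMS 116, 1965.
- [KS15] G. Kobele, S. Salvati. The IO and OI hierarchies revisited. Information and Computation 243, 2015.
- [Ngu19] L. T. D. Nguyễn. Typed lambda-calculi and superclasses of regular functions. arXiv:1907.00467.
- [NNP20] L. T. D. Nguyễn, C. Noûs, Pradic. Implicit automata in typed λ-calculi II: streaming transducers vs categorical semantics. arXiv:2008.01050.
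- [Par17] P. Parys. Intersection types and counting. arXiv:1701.05303.
- [Par20] P. Parys. On the expressive power of higher-order pushdown systems. Logical Methods in Computer Science 16(3), 2020.
- [Sto74] L. Stockmeyer. The complexity of decision problems in automata theory and logic. PhD thesis, MIT, 1974.
- [SW14] S. Salvati, I. Walukiewicz. Krivine machines and higher-order schemes. Information and Computation 239, 2014.
- [Uez26] Y. Uezato. Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314.

## Appendix A. Proof of Proposition 4.1

We use the following observation repeatedly. In a tree where nodes have at most $\Delta$ children, the closure of a set of $n\ge1$ nodes under least common ancestors has fewer than $2n$ nodes. It has at least $\log_{\Delta+1}n$ nodes on some branch.

### A.1. Hennie machines

The *computation tree* is the output tree with an extra unary node inserted at each transition. The *origin* of one of its nodes is the head position of the transition that produced it. A branch has boundedly many nodes of each origin.

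Let $Z(Y)$ be the set of origins of the closure of $Y$ under least common ancestors. Properties (Z1) and (Z2) follow from the observation.

A $g$-relation is an MSO formula on the computation tree. It may refer to $\vec Y$, and to the inverse images under the origin map of finitely many marks that are MSO-definable from $(t,\vec X)$. Property (R1) is then immediate. For a lower test, split $X$ definably into singletons.

The computation tree, decorated with the marks of the origins, is the output of another Hennie machine on marked inputs. So (R2) follows from the first fact of §2.2. For (R3), take the lexicographically least $\vec Y$.

For (H), consider the path from the root to $y$. Give each of its nodes an *index*, namely its rank among the nodes of the path with the same origin. Indices are bounded. For each input node and each index, let the marks record either "stop", or the child taken by the path and the index of that child. An MSO formula follows these instructions from the root with index 1, and reaches $y$.

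### A.2. The computation tree of a λ-transducer

Let $g$ have order at most $k$, and put $\kappa=k+1$. We use η-long terms, allowing redexes:
$$u::=\lambda\vec x.\,s,\qquad s::=h(u_1,\dots,u_r).$$
Here $s$ has type $o$, and the *head* $h$ is a variable, a constant or a term $u$. Lists of variables and of arguments may be empty.

Put $\mathit{out}$ and the $t_\sigma$ in long normal form. For $t=\sigma(t_1,\dots,t_r)$, let
$$M(t)=\lambda\vec x.\ t_\sigma\big(M(t_1),\dots,M(t_r),\vec x\big),$$
with the arguments $\vec x$ η-expanded. We evaluate $\mathit{out}(M(t))$. By the subformula property, every head has a type of order at most $\kappa$.

A *site* is an occurrence of a subterm $s$. Each site belongs to the piece of the term contributed by one input node, its *origin*. The sites of $\mathit{out}$ and the outermost application are assigned to the root. Pieces have bounded size. Since the terms $M(t')$ are closed, each site has boundedly many free variables.

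We run the Krivine machine, as in [SW14]. A *step* $y$ is a node of the computation tree. It carries a site and an environment that maps variables to closures. A closure $(y',d)$ is the $d$-th argument of an earlier step $y'$, with the environment of $y'$. We say that it was *created at* $y'$.

The children of a step $y$ with site $h(u_1,\dots,u_r)$ are as follows. In each case we also define a step $x^\circ$ and a number $d(x)$ for the child $x$.

- If $h$ is a constant, there are $r$ children. The $d$-th child $x$ is the body of $u_d$, in the environment of $y$. Put $x^\circ=y$ and $d(x)=d$.
- If $h$ is an abstraction, the only child $x$ is its body. The environment is that of $y$, with the parameters bound to the closures created at $y$. Put $x^\circ=y$ and $d(x)=0$.
- If $h$ is a variable bound to $(y',d)$, the only child $x$ is the body of the $d$-th argument of $y'$. The environment is that of $y'$, with the parameters bound to the closures created at $y$. Put $x^\circ=y'$ and $d(x)=d$. We call $x$ a *return to* $y'$.

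The computation tree is finite by normalization, and its steps with constant heads form $g(t)$.

Write $x^-$ for the parent of $x$, and $\mathrm{ord}(y)$ for the order of the type of the head of $y$. Three facts follow from the definitions.

- The site of $x$ is strictly inside the site of $x^\circ$.
- The environment of $x$ extends that of $x^\circ$ by closures created at $x^-$.
- If $x$ is a return, then $\mathrm{ord}(x^-)<\mathrm{ord}(x^\circ)$.

### A.3. One tree for each order

For $0\le i\le\kappa$, define a tree $\mathcal T_i$ on the set of steps. If $x$ is a return and $\mathrm{ord}(x^\circ)>i$, its *$i$-parent* is $x^-$ and its *direction* is $0$. Otherwise its $i$-parent is $x^\circ$ and its direction is $d(x)$.

Thus $\mathcal T_0$ is the computation tree, and the $\kappa$-parent of $x$ is always $x^\circ$. The parents in $\mathcal T_{i-1}$ and $\mathcal T_i$ differ only for returns to steps of order $i$. In this subsection, a step counts among its own ancestors and descendants.

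**Lemma A.1.** *Let $1\le i\le\kappa$, and let $\pi$ be a path from the root in $\mathcal T_{i-1}$. Then $\pi$ is closed under $i$-parents. Each step of $\pi$ has at most two $i$-children in $\pi$, and they have different directions.*

*Proof.* We show that the $i$-parent of $x$ is an $(i-1)$-ancestor of $x$, for all $i$, by induction on the depth of $x$ in $\mathcal T_0$. Only the case of a return to a step $y$ of order $i$ needs proof.

The head variable of $x^-$ was bound on entering some $\kappa$-ancestor $x'$ of $x^-$, and $y=x'^-$. By the induction hypothesis, $x'$ is an $(i-1)$-ancestor of $x^-$, which is the $(i-1)$-parent of $x$. Moreover, $y$ is the $(i-1)$-parent of $x'$. This is clear if $x'$ is not a return, and otherwise follows from $\mathrm{ord}(x'^\circ)>\mathrm{ord}(y)=i$. The first assertion follows.

An $i$-child of $y$ in $\pi$ is either the successor of $y$ in $\pi$, or a return to $y$ with $\mathrm{ord}(y)=i$. If both kinds occur, the successor has direction $0$ and the return has positive direction. It remains to show that $\pi$ does not contain two returns to a step $y$ of order $i$.

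Call a closure *high* if it was created at a step of order at least $i$. Let $\mathrm{Acc}(x)$ be the least set that contains the high closures in the environment of $x$, and the high closures in the environment of each of its members. If $x$ has $(i-1)$-parent $x'$, then
$$\mathrm{Acc}(x)\subseteq\mathrm{Acc}(x')\cup\{\text{closures created at }x'\}.$$
There are three cases.

- If $x$ is not a return, this is immediate.
- If $x$ is a return with $\mathrm{ord}(x^\circ)\ge i$, then $x'=x^-$ and the closure being entered belongs to $\mathrm{Acc}(x')$.
- If $x$ is a return with $\mathrm{ord}(x^\circ)<i$, then $x'=x^\circ$ and the new closures are not high.

Now let $x$ be a return to $y$, with $\mathrm{ord}(y)=i$. The closures created at $x^-$ are not high, so $\mathrm{Acc}(x)\subseteq\mathrm{Acc}(y)$. This set contains only closures created strictly before $y$. By the displayed inclusion, no $(i-1)$-descendant of $x$ has a closure created at $y$ in its environment. But the $(i-1)$-parent of a later return to $y$ on $\pi$ would be such a descendant. ∎

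**Definition of the flags.** Put $Q_{-1}=Y$. For $0\le i\le\kappa$, obtain $Q_i$ from $Q_{i-1}$ by adding every step that has two elements of $Q_{i-1}$ strictly below it in $\mathcal T_i$, in different directions. Let $Z(Y)$ be the set of origins of the steps in $Q_\kappa$.

Property (Z1) holds with $c=2^{\kappa+1}$. Also $|Q_i|\le2|Q_{i-1}|$, which gives one half of (Z2).

For the other half, suppose that $Y$ is large. By the initial observation, some path of $\mathcal T_0$ contains many elements of $Q_0$. Suppose that a path $\pi$ of $\mathcal T_{i-1}$ contains $n$ elements of $Q_{i-1}$. By Lemma A.1, $\pi$ is a binary subtree of $\mathcal T_i$ in which siblings have different directions. So some path of $\mathcal T_i$ contains at least $\log_3n$ elements of $Q_i$.

In the end, a path of $\mathcal T_\kappa$ contains many elements of $Q_\kappa$. Their sites are strictly nested, and pieces have bounded size, so they have many origins.

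### A.4. Labelling systems

A *labelling system* has a finite set $\Lambda$ of labels. A labelling $\xi$ of the steps is *valid* if it meets three conditions.

- The root has a label in a specified set.
- The label of each step is *allowed*. The allowed labels depend only on the position of the site in its piece, and on the letter and marks at its origin. These marks are $\vec X$ and finitely many others that are MSO-definable from $(t,\vec X)$.
- Every non-root step $x$ satisfies a specified relation $C(\xi(x),\xi(x^-),\xi(x^\circ),d(x))$.

Each label also says to which of the sets $\vec Y$ the step belongs. The $g$-relation of the system holds of $(\vec X,\vec Y)$ if some valid labelling spells $\vec Y$ on the steps with constant heads.

Labels can record the local data of their step, including the kind and order of its head. So $C$ can refer to $i$-parents and directions.

**Proof of (R1).** Conjunction is given by products of systems, and quantification by forgetting a component. An MSO property of $(t,\vec X)$ is checked through a definable mark at the root. A run of a tree automaton on $\mathcal T_0$ is a labelling by transitions. So all MSO properties of the marked computation tree are available, and in particular those of $(g(t),\vec Y)$.

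For an upper test, guess sets of steps $Y=Q_{-1}\subseteq Q_0\subseteq\dots\subseteq Q_\kappa$, with all origins of $Q_\kappa$ in $X$. For each step $y$ and each $i$, also guess a set $\mathrm{Dir}_i(y)$ of directions. Require the following.

- If $x\in Q_{i-1}$ or $\mathrm{Dir}_i(x)\ne\varnothing$, and $x$ has $i$-parent $y$, then the direction of $x$ is in $\mathrm{Dir}_i(y)$.
- If $|\mathrm{Dir}_i(y)|\ge2$, then $y\in Q_i$.

Any solution contains the true sets $Q_i$. The true sets give a solution when $Z(Y)\subseteq X$.

For a lower test, split $X$ definably into singletons. Unfolding the definition, $z\in Z(Y)$ is witnessed by boundedly many steps, in one of finitely many configurations. A configuration asserts that some steps lie in $Y$, that one has origin $z$, and that certain steps $x$ lie below certain steps $y$ in $\mathcal T_i$ in a given direction $d$.

Guess the configuration and mark its steps as singletons. To verify an assertion of the last kind, guess a set $U$ that contains $x$ and not the root. Require each element of $U$ either to have its $i$-parent in $U$, or to have $i$-parent $y$ and direction $d$. Such a set exists exactly when the assertion is true.

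**Proof of (R2) and (Q).** We use a finite semantics, in the manner of [HK96]. Interpret $o$ as $\mathcal P(\Lambda)$ and arrows as full function spaces.

For a site $s=h(u_1,\dots,u_r)$ and a valuation $\rho$, let $\mathrm{Good}(s,\rho)$ be the set of allowed labels $\xi$ that satisfy the relevant clause below, where $e_d=[\![u_d]\!]^{\xi,d}_\rho$.

- If $h$ is a constant: $\xi\in e_d$ for all $d$.
- If $h$ is an abstraction: $\xi\in[\![h]\!]^{\xi,0}_\rho(e_1,\dots,e_r)$.
- If $h$ is a variable: $\xi\in\rho(h)(e_1,\dots,e_r)$.

Abstractions are interpreted, by simultaneous induction on the syntax, as
$$[\![\lambda\vec x.s]\!]^{\xi,d}_\rho(\vec e)=\{\xi^-\mid C(\xi',\xi^-,\xi,d)\text{ for some }\xi'\in\mathrm{Good}(s,\rho[\vec x:=\vec e])\}.$$

Suppose that the proper ancestors of a step $x$ have been labelled. Interpreting each closure $(y,d)$ as $[\![u_d]\!]^{\xi(y),d}_{\rho_y}$, where $u_d$ is the $d$-th argument of $y$, defines a valuation $\rho_x$. Write $s_x$ for the site of $x$.

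Then $\mathrm{Good}(s_x,\rho_x)$ is the set of allowed labels for $x$ that extend to the steps strictly below $x$ while meeting all conditions at those steps. This follows by induction on the height of the subtree of $\mathcal T_0$ at $x$. Each of the three clauses expresses the condition on the children of $x$, and the subtrees of different children are labelled independently.

The table $(\xi,d)\mapsto[\![M(t')]\!]^{\xi,d}$ of an input subtree $t'$ is determined by the letter and marks at its root and by the tables of its children. So a deterministic bottom-up automaton computes it, and decides at the root whether a valid labelling exists. This proves (R2).

A type of order at most $k$ has at most $\exp_{k+1}(O(|\Lambda|))$ elements. The automaton therefore has $\exp_{k+1}(|\Lambda|^{O(1)})$ states. In the situation of (Q), no additional marks are needed. A label consists of a transition of $\mathcal B$ and boundedly many bits, so $|\Lambda|=\nu^{O(1)}$. This proves (Q).

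**Proof of (R3).** This is a finite analogue of effective selection for recursion schemes [CS12]. Order $\Lambda$ and label the steps from the root downwards. Give $x$ the least label in $\mathrm{Good}(s_x,\rho_x)$ that satisfies $C$, or the root condition if $x$ is the root. By the characterization of $\mathrm{Good}$, this succeeds whenever a valid labelling exists.

It remains to describe this labelling by a system. The tables of the children of each input node are MSO-definable marks. Enlarge the label of $x$ to record its local data including these marks, the restriction of $\rho_x$ to the free variables of its site, and the values $e_d$ of its arguments. There are finitely many such enlarged labels.

The enlarged label of $x$ is determined by its local data, by $d(x)$, and by the enlarged labels of $x^-$ and $x^\circ$. Taking this rule as the new relation $C$, with the corresponding rule at the root, gives a system whose only possible valid labelling is the one just constructed. ∎
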